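# SHORT GENERATORS FOR FREELY INDECOMPOSABLE SUBGROUPS OF HYPERBOLIC GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of I. Kapovich and R. Weidmann on generating tuples of freely indecomposable subgroups in almost torsion-free hyperbolic groups. The proof examines one relation at one place and makes no use of quasigeodesics. The same idea gives their free product theorem for arbitrary actions, with a constant of order $k\log k$.

## 1. INTRODUCTION

A relation among elements of a word-hyperbolic group forces cancellation, and one expects cancellation to lead to shorter generators. A theorem of M. Gromov and T. Delzant [5] confirms this for pairs: the one-ended two-generated subgroups of a torsion-free hyperbolic group fall into finitely many conjugacy classes. For triples this fails. I. Kapovich and R. Weidmann [8] showed that non-quasiconvex subgroups are the only obstruction.

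**Definition 1.1.** Two $k$-tuples in a group are *Nielsen-equivalent* if one can be obtained from the other by repeatedly inverting an entry, interchanging two entries, or multiplying one entry by another. A group is *almost torsion-free* if the centralizers of its non-trivial torsion elements are finite.

Our aim is a short proof of their main theorem.

**Theorem 1.2** ([8, Theorem 1.3]). *Let $G$ be an almost torsion-free word-hyperbolic group, and let $|\cdot|$ be the word length for a finite generating set $S$. Suppose that $k>l\ge1$ and that every $l$-generated subgroup of $G$ is quasiconvex. Then the following holds for some $C=C(G,S,k,l)$.*

*If $\langle g_1,\dots,g_k\rangle\le G$ is freely indecomposable and not infinite cyclic, then there are $g\in G$ and a tuple $(f_1,\dots,f_k)$, Nielsen-equivalent to $(g_1,\dots,g_k)$, such that*
$$|g^{-1}f_ig|\le C\qquad\text{for } i=1,\dots,l+1 .$$

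Taking $k=l+1$ gives the finiteness results of [8, Corollaries 1.4 and 1.5].

**Corollary 1.3.** *For $G$ and $l$ as above, the non-elementary freely indecomposable $(l+1)$-generated subgroups of $G$ form finitely many conjugacy classes. If $G$ is locally quasiconvex, this holds for every $l$.*

As in [8], the constant $C$ is computable (Remark 6.2).

The original proof passes through a free product theorem for groups acting on hyperbolic spaces. That theorem rests on convex hulls of limit sets, approximating trees and a relative version of the Nielsen method of [7].

A second approach represents the tuple by a graph of least length. It goes back to G. Arzhantseva and A. Ol'shanskii [2], and G. Arzhantseva [1] used it to find one short generator in a hyperbolic group. For hyperbolic 3-manifolds it was developed by M. White [15], J. Souto [13] and I. Biringer [3]. Related folding arguments are due to J. Kohav and N. Lazarovich [9] and to R. Weidmann and T. Weller [14].

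The shortest treatment we know, and the closest to ours, is that of N. Lazarovich and Z. Munro [10, Section 2]. They do not state Theorem 1.2, but prove a variant: minimal graphs of bounded rank for torsion-free locally quasiconvex subgroups are uniformly quasigeodesic. Their proof uses the Morse lemma, the local-to-global principle, the undistortedness of quasiconvex subgroups and a lower bound on translation lengths. It carries quasigeodesic estimates through an induction.

We borrow the framework of these papers. The minimal graph and its exchange move are standard. The growth of a subgraph one arc at a time comes from [13, 3], and the three cases in Section 5 parallel those in [10].

The simplification is that we do not prove that any path is quasigeodesic, or that any combination of subgroups is quasiconvex. Free indecomposability supplies one relation. Among the midpoints of the long arcs along this relation we take the one farthest from a base-point, and three thin triangles show that the graph can be shortened there (Lemma 3.1). The farthest point device is familiar from Rips' proof that his complex is contractible [4, III.Γ.3.23], and Lemma 3.1 is a relative of Delzant's lemma on chains of points [5]. Torsion needs no separate argument.

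Apart from covering spaces and van Kampen's theorem, the proof of Theorem 1.2 uses two textbook facts.

* **(N)** Any two bases of a free group of finite rank are Nielsen-equivalent [11, Section I.4].
* **(Z)** If $u$ has infinite order in a hyperbolic group, then $\langle u\rangle$ has finite index in the centralizer $Z(u)$ [4, III.Γ.3.10].

The proof is complete in Section 6. Section 7, on which nothing else depends, recovers the free product theorem [8, Theorem 2.4].

## 2. THE MAIN TECHNICAL RESULT

A geodesic space is *$\delta$-hyperbolic* if each side of a geodesic triangle lies within $\delta$ of the union of the other two. Each side of a quadrilateral then lies within $2\delta$ of the union of the other three. A set is *$\epsilon$-quasiconvex* if all geodesics between its points stay within $\epsilon$ of it.

Until Section 7, $G$ is an almost torsion-free hyperbolic group and $X$ is its Cayley graph for $S$. We fix an integer $\delta\ge1$ such that $X$ is $\delta$-hyperbolic.

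**Definition 2.1** (Minimal graph). A *labelled graph* is a finite connected graph $\Gamma$ whose oriented edges have labels $\mu(e)\in S^{\pm1}\cup\{1\}$, with $\mu(\bar e)=\mu(e)^{-1}$. A path $\rho$ has a length $\|\rho\|$, its number of edges, and a label $\mu(\rho)\in G$, the product of its edge labels.

We say that $\Gamma$ *carries* $M\in G^k$ if $\mu$ maps some basis of $\pi_1(\Gamma,v)$ to a conjugate of $M$. This does not depend on $v$. Such a graph is *minimal* if no graph carrying $M$ has fewer edges.

A wedge of $k$ subdivided circles carries $M$, so minimal graphs exist.

An *arc* is a non-trivial path that crosses no edge twice and whose interior vertices have degree two. A *branch vertex* is a vertex of degree other than two. For $k\ge2$ the branch vertices divide $\Gamma$ into *maximal arcs*.

If $v$ is a vertex of a subgraph $\Delta$, put
$$H_v=\mu(\pi_1(\Delta,v)),\qquad A_v=\{\mu(\rho)\mid \rho\text{ is a path in }\Delta\text{ starting at }v\}.$$
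The set $A_v$ contains $H_v$ and is invariant under left multiplication by $H_v$.

**Proposition 2.2.** *There is an integer $c=c(G,S)$ for which the following holds. Let $k\ge2$, let $M\in G^k$ generate a freely indecomposable group $U\not\cong\mathbb Z$, and let $\Gamma$ be a minimal graph carrying $M$. Let $\Delta\ne\Gamma$ consist of all branch vertices and some maximal arcs.*

*If $\epsilon\ge0$ is an integer and all the sets $A_v$ are $\epsilon$-quasiconvex, then some maximal arc outside $\Delta$ has length at most $2(\epsilon+c)+1$.*

We prove this in Section 5, after two lemmas about $X$ and two about $\Gamma$. Theorem 1.2 then follows by adding short arcs to $\Delta$ until some component has rank greater than $l$.

## 3. HYPERBOLIC METRIC SPACES

**Lemma 3.1.** *Let $a_1b_1\dots a_sb_s$ be a closed geodesic polygon in a $\delta$-hyperbolic space, where $s\ge1$ and indices are taken modulo $s$. Mark a point $x_i$ on each side $[a_i,b_i]$. Then, for one of the two orientations of the polygon and for some $i$,*
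$$d\big(x_i,\ [b_i,a_{i+1}]\cup[a_{i+1},x_{i+1}]\big)\le4\delta .$$

*Proof.* Fix a point $o$ and choose $i$ maximizing $d(o,x_i)$. The point $x_i$ is within $\delta$ of $[o,a_i]$ or of $[o,b_i]$. Orient the polygon so that the latter holds. Then $x_i$ is within $2\delta$ of $[b_i,x_{i+1}]$ or of a point $y\in[o,x_{i+1}]$.

In the first case $x_i$ is within $3\delta$ of $[b_i,a_{i+1}]\cup[a_{i+1},x_{i+1}]$. In the second case
$$d(o,y)\ge d(o,x_i)-2\delta\ge d(o,x_{i+1})-2\delta,$$
so $d(y,x_{i+1})\le2\delta$ and $d(x_i,x_{i+1})\le4\delta$. □

The next lemma defines $c$. It is the only place where we need $G$ to be almost torsion-free.

**Lemma 3.2.** *There is an integer $c=c(G,S)\ge5\delta$ such that, whenever $x,h\in G$, $h\ne1$ and $d(x,hx)\le8\delta$, every geodesic $[1,h]$ has a translate $h^j[1,h]$ passing within $c$ of $x$.*

*Proof.* The quadrilateral with vertices $1,x,hx,h$ shows that each point of $[1,h]$ is within $6\delta$ of $[1,x]$ or of $h[1,x]$. By connectedness, some $z\in[1,h]$ is within $6\delta$ of both, say of $y$ and $hy'$ with $y,y'\in[1,x]$. Then
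$$d(y,y')=|d(y,x)-d(hy',hx)|\le12\delta+8\delta,$$
and hence
$$d(z,hz)\le d(z,hy')+d(hy',hy)+d(hy,hz)\le32\delta .$$
Move $z$ to a nearest vertex of $[1,h]$ and put $u=x^{-1}hx$ and $t=x^{-1}z$. Then $u\neq1$, $|u|\le8\delta$ and $|t^{-1}ut|\le33\delta$.

There are finitely many such $u$. For each of them, the elements $t$ with $|t^{-1}ut|\le33\delta$ form finitely many cosets $Z(u)t$. They therefore form finitely many cosets $\langle u\rangle t$, either by (Z) or because $Z(u)$ is finite. Choose $c\ge5\delta$ so that each of these cosets contains an element of length at most $c$. Since $d(x,h^jz)=|u^jt|$, the lemma follows. □

## 4. MINIMAL GRAPHS

Let $M$, $U$ and $\Gamma$ be as in Proposition 2.2.

**Lemma 4.1** (Exchange). *Let $\alpha$ be an arc with $\|\alpha\|\ge2$. Let $\rho$ be a path, possibly trivial, that starts at the end of $\alpha$ and uses no edge of $\alpha$. Then $|\mu(\alpha\rho)|\ge\|\alpha\|$. In particular, $\alpha$ spells a geodesic word.*

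*Proof.* Replace $\alpha$ by a new arc $\alpha'$ with the same endpoints and label as $\alpha\rho$, and of length $\max\{1,|\mu(\alpha\rho)|\}$. The substitutions $\alpha'\mapsto\alpha\rho$ and $\alpha\mapsto\alpha'\bar\rho$ give mutually inverse, label-preserving isomorphisms of fundamental groups. So the new graph carries $M$, and minimality gives $\|\alpha'\|\ge\|\alpha\|$. □

Let $\hat\Gamma\to\Gamma$ be the covering corresponding to $\ker\mu\le\pi_1\Gamma$. A loop in $\Gamma$ lifts to a loop exactly when its label is $1$.

**Lemma 4.2.** *Every edge $e$ of $\Gamma$ has a lift lying on an embedded circuit of $\hat\Gamma$.*

*Proof.* Suppose not. The group $\pi_1\hat\Gamma$ is generated by conjugates of embedded circuits. Hence $U\cong\pi_1\Gamma/\ker\mu$ is the fundamental group of $\Gamma$ with discs attached along loops that miss $e$.

If $e$ does not separate $\Gamma$, then $U\cong V*\mathbb Z$ for some group $V$, contrary to hypothesis. So $e$ separates, and $U\cong V_1*V_2$, where the factors come from the two sides of $e$. One factor is trivial, which means that all loops on that side have label $1$. Contracting $e$ then changes the label of no loop based on the other side. This gives a smaller graph carrying $M$, a contradiction. □

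In particular, $\Gamma$ has no vertex of degree one. If it has $E$ maximal arcs and $B$ branch vertices, then $E-B=k-1$ and $2E\ge3B$. Thus $E\le3k-3$.

## 5. PROOF OF THE MAIN TECHNICAL RESULT

*Proof of Proposition 2.2.* Take $c$ from Lemma 3.2 and suppose that the conclusion fails. Then we can cut each maximal arc outside $\Delta$ at a vertex into two *halves*, both longer than $\epsilon+c$.

By Lemma 4.2, some embedded circuit of $\hat\Gamma$ projects to a loop
$$e_1q_1\cdots e_sq_s,\qquad s\ge1,$$
where the $e_i$ are maximal arcs outside $\Delta$ and the $q_i$ are paths in $\Delta$, possibly trivial. This loop has label $1$, so it traces a closed path in $X$. By Lemma 4.1, each $e_i$ traces a geodesic $[a_i,b_i]$. Let $x_i\in[a_i,b_i]$ correspond to the cut vertex, and join $b_i$ to $a_{i+1}$ by a geodesic.

Take the orientation and the index $i$ given by Lemma 3.1, and translate the polygon so that $b_i=1$. Let $\alpha$ be the second half of $e_i$, let $v$ be its terminal vertex, and let $\beta$ be the first half of $e_{i+1}$. Put
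$$x=x_i=\mu(\alpha)^{-1},\qquad h=a_{i+1}=\mu(q_i)\in A_v .$$
Then $d(x,y)\le4\delta$ for some $y\in[1,h]\cup[h,x_{i+1}]$. On the other hand, Lemma 4.1 gives
$$d(x,\mu(\rho))\ge\|\alpha\|>\epsilon+c \tag{$*$}$$
for every path $\rho$ from $v$ that uses no edge of $\alpha$. In particular $d(x,A_v)>\epsilon+c$.

**Case 1:** $y\in[1,h]$. Quasiconvexity gives $d(x,A_v)\le4\delta+\epsilon$, a contradiction.

**Case 2:** $y\in[h,x_{i+1}]$ and $\beta\ne\bar\alpha$. Then $q_i\beta$ uses no edge of $\alpha$. It has an initial segment $\rho$ with $d(x,\mu(\rho))\le4\delta+1\le c$, contradicting $(*)$.

**Case 3:** $y\in[h,x_{i+1}]$ and $\beta=\bar\alpha$. Then $h\in H_v$ and $x_{i+1}=hx$. Also $h\ne1$, since otherwise the lift of $q_i$ would be closed and our embedded circuit would retrace the lift of $\alpha$. By $(*)$,
$$d(h,y)\ge d(h,x)-4\delta\ge\|\alpha\|-4\delta=d(h,hx)-4\delta .$$
Thus $d(y,hx)\le4\delta$ and $d(x,hx)\le8\delta$. By Lemma 3.2, $x$ is within $c$ of a geodesic $h^j[1,h]$, whose endpoints lie in $A_v$. So $d(x,A_v)\le c+\epsilon$, again a contradiction. □

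## 6. APPLICATIONS TO HYPERBOLIC GROUPS

*Proof of Theorem 1.2.* Only finitely many subgroups of $G$ are generated by at most $l$ elements of length at most $2L$. Let $Q(L)$ be an integer quasiconvexity constant for all of them. Define
$$L_0=0,\qquad L_{j+1}=L_j+2\big(Q(L_j)+L_j+2\delta+c\big)+1,\qquad C=2L_{3k-3}.$$

Let $\Gamma$ be a minimal graph carrying $(g_1,\dots,g_k)$, and let $\Delta_0$ be its set of branch vertices. Suppose that $\Delta_j$ consists of $\Delta_0$ and $j$ maximal arcs, has at most $L_j$ edges, and has no component of rank greater than $l$. Then $\Delta_j\ne\Gamma$, because $k>l$.

For a vertex $v$ of $\Delta_j$, a spanning tree of its component gives a basis of $\pi_1(\Delta_j,v)$ consisting of at most $l$ loops of length at most $2L_j$. So $H_v$ is $Q(L_j)$-quasiconvex. The set $A_v$ contains $H_v$ and lies within $L_j$ of it. By thinness of quadrilaterals, $A_v$ is $(Q(L_j)+L_j+2\delta)$-quasiconvex. Adding the arc provided by Proposition 2.2, we obtain a subgraph $\Delta_{j+1}$ with at most $L_{j+1}$ edges.

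There are at most $3k-3$ maximal arcs. Hence, for some $j\le3k-3$, a component of $\Delta_j$ has rank at least $l+1$. Take a base vertex in this component and extend a spanning tree of the component to a spanning tree of $\Gamma$. The resulting basis of $\pi_1\Gamma$ contains $l+1$ loops of length at most $2L_j\le C$, which we list first. By (N), the labels of this basis form a conjugate of a tuple Nielsen-equivalent to $(g_1,\dots,g_k)$. □

**Remark 6.1.** In defining $Q(L)$ one may ignore the subgroups that are not quasiconvex. The proof then needs quasiconvexity only for subgroups generated by at most $l$ entries of a tuple Nielsen-equivalent to $(g_1,\dots,g_k)$. This is the form applied to fibered 3-manifolds in [8, Section 11].

**Remark 6.2** (Computability). P. Papasoglu's algorithm [12] finds $\delta$ from a finite presentation of $G$. Given generators of a quasiconvex subgroup, I. Kapovich's algorithm [6] finds a quasiconvexity constant and decides membership. So $Q$ is computable, and it remains to compute $c$.

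Let $W$ be the set of pairs $(u,t)$ such that $u\ne1$, $|u|\le8\delta$, $|t^{-1}ut|\le78\delta$, and $t$ is shortest in $\langle u\rangle t$. This set is finite, as in Lemma 3.2. Membership in it is decidable, since cyclic subgroups are quasiconvex. We can therefore find an integer $c\ge5\delta$ such that no pair in $W$ has $|t|=c$.

To see that this $c$ works, let $(u,t)\in W$ with $|t^{-1}ut|\le33\delta$. Each vertex $y\in[1,t]$ is shortest in $\langle u\rangle y$. By thinness of the quadrilateral $1,t,ut,u$, it is within $35\delta$ of some $uy'$ with $y'\in[1,t]$. Then $d(y,y')\le43\delta$ and $d(y,uy)\le78\delta$, so $(u,y)\in W$. Hence $|t|<c$, as Lemma 3.2 requires.

## 7. GROUPS ACTING ON HYPERBOLIC SPACES

Now let $G$ be any group acting isometrically on a $\delta$-hyperbolic space $X$, where $\delta>0$. Following [8], a *$G$-tuple* $M=(U_1,\dots,U_n;h_1,\dots,h_m)$ consists of non-trivial subgroups $U_i$ and elements $h_j$ of $G$. A *move* conjugates one $U_i$, or multiplies one $h_j$ on either side, by an element of the subgroup generated by the other entries. Tuples related by a sequence of moves are *equivalent*.

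Suppose that each $U_i$ comes with a nonempty, $U_i$-invariant, $4\delta$-quasiconvex set $X_i$, containing every point displaced at most $9\delta$ by some non-trivial element of $U_i$. When $U_i$ is replaced by $gU_ig^{-1}$, we replace $X_i$ by $gX_i$. For the convex hulls $X_i=X(U_i)$ of [8], the following statement is [8, Theorem 2.4] with an explicit constant.

**Theorem 7.1.** *Put $\lambda=\lceil\log_2 6k\rceil$ and $K=6k(\lambda+9)$. Suppose that $n+m\le k$ and that the natural map $U_1*\dots*U_n*F_m\to G$ is not injective. Then some tuple equivalent to $M$ satisfies one of the following:*

1. *$d(X_i,X_j)<K\delta$ for some $i\ne j$;*
2. *$d(X_i,h_jX_i)<K\delta$ for some $i,j$;*
3. *$d(x,h_jx)<K\delta$ for some $j$ and some $x\in X$.*

*Proof.* We may also allow simultaneous conjugation, and inversions and permutations of the $h_j$. These operations can be postponed to the end of a sequence of moves, and they do not affect the conclusion. Neither they nor the moves affect non-injectivity.

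**Step 1: Networks.** A *network* is a finite connected graph with edge labels $\mu(e)\in G$ and distinct marked vertices $v_1,\dots,v_n$, together with the following data.

* The vertex $v_i$ has the group $U_i$ and the set $X_{v_i}=X_i$.
* Every other vertex $v$ has the trivial group and a one-point set $X_v\subseteq X$.
* An edge $e$ from $v$ to $w$ has a geodesic $\sigma_e$ from a point of $X_v$ to a point of $\mu(e)X_w$. Its length is denoted by $\|e\|$. The edge $\bar e$ has label $\mu(e)^{-1}$, and its geodesic is $\mu(e)^{-1}\sigma_e$ reversed.

Paths are those of this graph of groups: at each vertex a path picks up an element of the vertex group, which enters its label. The *trace* of a path is the union of the sets $g\sigma_e$ and $gX_v$ over its edges and vertices, where $g$ is the label of the preceding part of the path.

Choose a base vertex and a spanning tree, and let $\tau_v$ be the product of the edge labels along the tree from the base vertex to $v$. The subgroups $\tau_{v_i}U_i\tau_{v_i}^{-1}$, together with the elements $h_e=\tau_v\mu(e)\tau_w^{-1}$ for the edges $e$ outside the tree, form a $G$-tuple.

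Its equivalence class does not depend on the choices. Changing the base vertex conjugates the tuple. Swapping a tree edge $e'$ for an edge $e$ multiplies $\tau_v$ on the left by $h_e^{\pm1}$ for all $v$ beyond $e'$. The new entry $h_{e'}$ is $h_e^{\pm1}$, and the other entries change by moves.

Subdivision also preserves the class. So does the exchange of Lemma 4.1, which replaces an edge $\alpha$ by an edge with the endpoints and label of $\alpha\rho$, where $\rho$ avoids $\alpha$. Indeed, if $\alpha$ does not separate, use a tree avoiding it. Then $h_\alpha$ is multiplied by an element of the group generated by the other entries. If $\alpha$ separates, take the base vertex on the side of $\rho$. Then the entries on the far side are conjugated by an element of the group generated by those on the near side.

**Step 2: Short edges.** A star with $m$ loops attached gives a network representing $M$. Among networks representing the class of $M$, choose one whose total length exceeds the infimum by less than $\delta$. Unless the graph is a single loop, unmarked vertices of degree one or two can be removed without increasing the length. By an Euler characteristic count, we may thus assume that there are fewer than $3k$ edges.

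Let $\Delta$ consist of all vertices and of the edges of length at most $2(\lambda+9)\delta$. Its total length is less than $K\delta$.

Suppose that $\Delta$ contains an embedded path joining two marked vertices, with no marked vertex in its interior. Then a spanning tree containing this path gives (1). Suppose that $\Delta$ contains an embedded circuit with at most one marked vertex. Then a spanning tree containing all but one of its edges gives (2) or (3).

It remains to rule out the case where every component of $\Delta$ is a tree with at most one marked vertex.

**Step 3: A relation.** The vertex groups embed in $G$, so non-injectivity gives a cyclically reduced closed path with label $1$ and at least one edge. Here *reduced* means that the path turns back only after picking up a non-trivial element.

A reduced path in $\Delta$ visits a marked vertex at most once, so it has fewer than $6k$ edges. The powers of our closed path are reduced, so it cannot lie in $\Delta$. It therefore reads $e_1q_1\cdots e_sq_s$, with $s\ge1$ edges $e_i$ outside $\Delta$ and reduced paths $q_i$ in $\Delta$.

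Subdivide the edges outside $\Delta$ at their midpoints. Apply Lemma 3.1 as in Section 5, with the same meaning for $a_i,b_i,x_i,\alpha,\beta$. Translate so that labels are read from the start $v$ of $q_i$, and put $h=\mu(q_i)$. The point $x=x_i$ is within $4\delta$ of some $y\in[b_i,a_{i+1}]\cup[a_{i+1},x_{i+1}]$.

Let $z$ lie in the trace of a path from $v$ that avoids $\alpha$. After subdividing at $z$ if necessary, we can exchange $\alpha$ for an edge of length $d(x,z)$. By the choice of the network,
$$d(x,z)>\|\alpha\|-\delta>(\lambda+8)\delta. \tag{$**$}$$

Suppose that $y\in[b_i,a_{i+1}]$. The segments traced by $q_i$, together with at most one geodesic between points of a translate of some $X_j$, join $b_i$ to $a_{i+1}$ in at most $6k\le2^\lambda$ pieces. Repeated bisection puts $y$ within $\lambda\delta$ of these pieces. So $y$ is within $(\lambda+4)\delta$ of the trace of $q_i$, contradicting $(**)$.

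Thus $y\in[a_{i+1},x_{i+1}]$, and $(**)$ forces $\beta=\bar\alpha$. Since $\alpha q_i\bar\alpha$ is reduced, $q_i$ runs to a marked vertex $v_j$, picks up a non-trivial element and returns. So $1\ne h\in gU_jg^{-1}$, where $gX_j$ is part of the trace of $q_i$. Moreover $x_{i+1}=hx$.

By $(**)$ with $z=a_{i+1}$, we have $d(a_{i+1},y)>\|\alpha\|-5\delta$. Hence $d(y,hx)<5\delta$ and $d(x,hx)<9\delta$. Therefore $x\in gX_j$, which contradicts $(**)$. □
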